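\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mip}{\overline{M(1)_p}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\tQ}{\widetilde Q}

\begin{document}

\title[Self-dual $\mathcal W(2,2p-1)$-modules]{Self-dual modules for $\mathcal W(2,2p-1)$-algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p\geq 2$ we give a short proof of the theorem of Adamovi\'c and Milas on the singlet algebra $\mathcal W(2,2p-1)$. It states that the algebra is simple and has exactly $p$ irreducible self-dual modules, and it gives their Virasoro decompositions and graded dimensions. We observe that the $p$ modules have the same lattice of submodules, and that one of them is a cyclic self-dual Fock module, hence irreducible. The structure theory of Feigin-Fuchs modules, fusion rules and Dyson's identity are not needed, and Zhu's algebra plays no role in the proof of irreducibility. We also recover the self-extension and the hidden logarithmic intertwining operator attached to this Fock module.
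\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Representations of the Virasoro algebra with central charge
$$c_{p,1}=1-\frac{6(p-1)^2}{p},\qquad p\in\Z_{\geq 2},$$
supply the basic examples of logarithmic conformal field theory. At these values the Virasoro vertex operator algebra can be extended by a primary field of weight $2p-1$ \cite{K}. The extension is the \emph{singlet} algebra $\mathcal W(2,2p-1)$. Adamovi\'c \cite{A} studied it as the kernel $\mip$ of a screening operator on the Heisenberg vertex algebra $M(1)$, and determined its Zhu algebra.

The self-dual representations of $\mip$ were described by Adamovi\'c and Milas \cite{AM1}. Let $\langle\alpha,\alpha\rangle=2p$, $Q=e^\alpha_0$ and $\gamma_i=\frac{i}{2p}\alpha$. For $1\leq s\leq p$, let $M_s$ be the Virasoro submodule of $M(1)\otimes e^{\gamma_{s-1}}$ generated by the vectors $Q^ne^{\gamma_{s-1}-n\alpha}$, $n\geq0$. Their main theorem has three parts. First,
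$$M_s\cong\bigoplus_{n\geq0}L(c_{p,1},h_{s,2n+1}),\qquad h_{s,r}=\frac{(rp-s)^2-(p-1)^2}{4p},$$
where $M_1=\mip$ and $M_p$ is the whole Fock module. Second, every $M_s$ is an irreducible $\mip$-module, so that in particular $\mip$ is simple. Third, $M_1,\dots,M_p$ are all the irreducible self-dual $\mip$-modules, and their graded dimensions are explicit partial theta series divided by $\eta$.

The proof in \cite{AM1} starts from the structure theory of Feigin-Fuchs modules \cite{FF} and from Dyson's constant term identity. Virasoro fusion rules are used to show that $M_s$ is stable under $\mip$. Irreducibility is then proved by moving from one singular vector to the next, and the downward step rests on the defining relation of Zhu's algebra. The triplet algebra is treated along the same lines in \cite{AM2}. A second approach, which works in higher rank, is due to Sugimoto \cite{S} and to Li and Sugimoto \cite{LS}. It obtains self-duality from Felder complexes and Serre duality on the flag variety, and then applies quantum Galois theory.

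In this paper we prove all three parts by a more direct argument (cf.\ Theorems \ref{vir}, \ref{irr} and \ref{class}). Let $M_s^n$ be the $n$-th summand of $M_s$. The Leibniz rule for $Q$ shows that the modes of $M_1^n\subset\mip$, applied to the lowest weight vector of $M_s$, span exactly $M_s^n$. By associativity, the set of summands generated by $M_s^n$ is therefore independent of $s$. Thus it is enough to prove irreducibility for one value of $s$. We take $s=p$, where self-duality is a property of the Heisenberg algebra and irreducibility is immediate. Apart from the basic theory of vertex algebras, the only result we quote is the character formula (\ref{char}) for irreducible Virasoro modules, which is also an input in \cite{AM1}.

Several ingredients have earlier sources. Singular vectors were constructed from powers of screening operators in \cite{TK}, and the positive torus integral in Lemma \ref{nonzero} is familiar from the theory of Jack polynomials \cite[VI.10]{Mac}. Kernels of powers of $Q$, cyclicity via the Leibniz rule, and the passage from self-duality to simplicity all appear in \cite{S}, \cite{LS}. Lemma \ref{key} is an elementary counterpart of the induction of Virasoro modules studied with tensor categories in \cite{MY}. Lemma \ref{zhu} shortens an argument of \cite{A}, and Section \ref{log} uses the construction of \cite{M}. What we believe to be new is the transfer of irreducibility from $M_p$ to the algebra and to the other $M_s$, together with the character count in Proposition \ref{kernel}, which replaces the structure theory.

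\section{Feigin-Fuchs modules and screening operators}

We begin with notation and standard facts (cf.\ \cite{DL}, \cite{FHL}, \cite{LL}). Let $L=\Z\alpha$ with $\langle\alpha,\alpha\rangle=2p$. The lattice vertex algebra $V_L$ contains $M(1)=\C[\alpha(-1),\alpha(-2),\dots]$, and we use the conformal vector
$$\omega=\frac1{4p}\alpha(-1)^2\mathbf 1+\frac{p-1}{2p}\alpha(-2)\mathbf 1$$
of central charge $c_{p,1}$. For $\mu\in\Z$ put
$$e_\mu=e^{(\mu+p-1)\alpha/2p},\qquad F_\mu=M(1)\otimes e_\mu,\qquad h(\mu)=\frac{\mu^2-(p-1)^2}{4p}.$$
The operator $\alpha(0)$ acts on $F_\mu$ as $\mu+p-1$, and $e_\mu$ is a singular vector for the Virasoro algebra, of weight $h(\mu)$. Note that $F_{1-p}=M(1)$ and $e_{s-(2n+1)p}=e^{\gamma_{s-1}-n\alpha}$. With $\ch W=\operatorname{tr}_Wq^{L(0)-c_{p,1}/24}$ we have $\ch F_\mu=q^{\mu^2/4p}/\eta$, where $\eta=q^{1/24}\prod_{k\geq1}(1-q^k)$.

On a contragredient module, $\alpha(k)$ acts as the transpose of $-\alpha(-k)+(2p-2)\delta_{k,0}$. Hence
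\begin{equation}\label{dual}
F_\mu'\cong F_{-\mu}\qquad\text{as $M(1)$-modules.}
\end{equation}

The sum of all $F_\mu$ is a $V_L$-module, with
\begin{gather}
Y(e^{m\alpha},z)=E^-(z)^mE^+(z)^m\,e^{m\alpha}z^{m\alpha(0)},\label{vo}\\
E^-(z)=\exp\Big(\sum_{k>0}\frac{\alpha(-k)}kz^k\Big),\qquad E^+(z)=\exp\Big(-\sum_{k>0}\frac{\alpha(k)}kz^{-k}\Big).\notag
\end{gather}
Here $E^+(z)^m$ is the substitution $\alpha(-k)\mapsto\alpha(-k)-2pm\,z^{-k}$.

Since $e^\alpha$ is primary of weight one, the operator $Q=e^\alpha_0:F_\mu\to F_{\mu+2p}$ commutes with the Virasoro algebra. Being a zero mode, it satisfies
\begin{equation}\label{leibniz}
Q(a_jw)=(Qa)_jw+a_jQw\qquad(a\in V_L,\ w\in F_\mu,\ j\in\Z).
\end{equation}

\section{Singular vectors and the kernels of $Q^r$}

\begin{lemma}\label{nonzero}
Let $N\geq1$ and $\mu\in\Z$.
\begin{itemize}
\item[(i)] $Q^Ne_\mu\neq0$ if and only if $\mu+Np\leq0$.
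\item[(ii)] If $\mu+Np\geq0$, then $e_{\mu+2Np}\in Q^NF_\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $d=\mu+Np$, so that $h(\mu+2Np)=h(\mu)+Nd$. Let
$$Z=z_1\cdots z_N,\qquad P_k=z_1^k+\dots+z_N^k,\qquad D=\prod_{i\neq j}(1-z_i/z_j)^p.$$
On the unit torus $D=\prod_{i<j}|z_i-z_j|^{2p}$, so the constant term $\CT D$, which is the mean value of $D$, is positive. Multiply $N$ copies of $Y(e^\alpha,z)$ and use $\prod_{i<j}(z_i-z_j)^{2p}=\pm Z^{p(N-1)}D$. For $f\in M(1)$ this gives
$$Q^N(f\otimes e_\mu)=\pm\CT\Big[DZ^d\exp\Big(\sum_{k>0}\frac{\alpha(-k)}kP_k\Big)f\big(\alpha(-k)-2pP_{-k}\big)\Big]\otimes e_{\mu+2Np}.$$

(i) If $d>0$, then $F_{\mu+2Np}$ has no nonzero vector of weight $h(\mu)$. Let $d\leq0$ and take $f=1$. The coefficients of the monomials in the $\alpha(-k)$ in the exponential are nonzero multiples of the products of power sums, and these span the symmetric polynomials. So $Q^Ne_\mu=0$ would imply $\CT[DZ^dg]=0$ for every symmetric polynomial $g$. This fails for $g=Z^{-d}$.

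(ii) Write $Z^{-d}=f(-2pP_{-1},-2pP_{-2},\dots)$ with $f\in M(1)$ of weight $Nd$. Then $Q^N(f\otimes e_\mu)$ has weight $h(\mu+2Np)$, so it is a multiple of $e_{\mu+2Np}$. Setting all $\alpha(-k)$ equal to zero shows that the coefficient is $\pm\CT D$.
\end{proof}

For an integer $\nu\geq0$, let $L_\nu$ be the irreducible Virasoro module $L(c_{p,1},h(\nu))$. These modules are pairwise nonisomorphic. For $r\geq1$ and $1\leq s\leq p$ their characters are (cf.\ \cite{FF}, \cite[Section 5.3]{IK})
\begin{equation}\label{char}
\ch L_{rp-s}=\frac{q^{(rp-s)^2/4p}-q^{(rp+s)^2/4p}}{\eta}.
\end{equation}
Summing a telescoping series, we obtain
\begin{equation}\label{tele}
\ch F_{s-rp}=\sum_{\nu\in S(r,s)}\ch L_\nu,\qquad S(r,s)=\{(r+2k)p\pm s:\ k\geq0\}.
\end{equation}
Here $S(r,s)$ is a set, so a number which occurs twice when $s=p$ is counted once.

We shall compare characters coefficientwise. Suppose that, for each $\nu$ in a set $S$, some quotient of a Virasoro submodule $W\subset F_\mu$ contains a nonzero singular vector of weight $h(\nu)$. Then each of these $L_\nu$ is a subquotient of $W$, and so $\ch W\geq\sum_{\nu\in S}\ch L_\nu$.

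\begin{proposition}\label{kernel}
Let $r\geq1$ and $1\leq s\leq p$. The Virasoro module
$$K_{r,s}=\Ker_{F_{s-rp}}Q^r$$
is generated by $e_{s-rp}$ and is isomorphic to $L_{rp-s}$. The operator $Q^{r-1}$ is injective on $K_{r,s}$.
\end{proposition}

\begin{proof}
Let $W=Q^rF_{s-rp}$. For $k\geq0$, the quotient $Q^kW$ of $W$ contains the singular vector $e_{(r+2k)p+s}$, by Lemma \ref{nonzero}(ii). For $k\geq1$, the module $W$ contains the singular vector $Q^{r+k}e_{s-(r+2k)p}$ of weight $h((r+2k)p-s)$, and this vector is nonzero by Lemma \ref{nonzero}(i). We have accounted for every element of $S(r,s)$ except $rp-s$. By (\ref{tele}),
$$\ch K_{r,s}=\ch F_{s-rp}-\ch W\leq\ch L_{rp-s}.$$
On the other hand, $e_{s-rp}\in K_{r,s}$ by Lemma \ref{nonzero}(i), and the submodule generated by this vector maps onto $L_{rp-s}$. This proves the first assertion. The second follows from irreducibility, because $Q^{r-1}e_{s-rp}\neq0$.
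\end{proof}

\section{Vertex operator algebra $\mip$}

Formula (\ref{vo}) with $m=-1/p$ defines a field on $V_L$ with integral powers of $z$. Let $\tQ=e^{-\alpha/p}_0$ be its residue. It commutes with the Virasoro algebra, since $e^{-\alpha/p}$ is primary of weight one. It also commutes with $Q$, since
$$[Q,\tQ]=(Qe^{-\alpha/p})_0=\tfrac p{p-1}\big(L(-1)e^{\alpha-\alpha/p}\big)_0=0.$$
The singlet algebra is the vertex operator subalgebra
$$V=\mip=\Ker_{M(1)}\tQ$$
of $M(1)$. For $1\leq s\leq p$ and $n\geq0$ define
$$M_s^n=Q^nK_{2n+1,s}\subset F_{s-p},\qquad M_s=\sum_{n\geq0}M_s^n.$$
In the notation of \cite{AM1}, $M_s$ is $\overline{M(1,\gamma_{s-1})}$ for $s<p$, and $F_0$ is $M(1,\beta)$.

\begin{theorem}\label{vir}
The vector $Q^ne^{\gamma_{s-1}-n\alpha}$ is a nonzero singular vector which generates $M_s^n$, and
$$M_s=\bigoplus_{n\geq0}M_s^n,\qquad M_s^n\cong L_{(2n+1)p-s}=L(c_{p,1},h_{s,2n+1}).$$
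Moreover, $M_p=F_0$ and $M_1=V$.
\end{theorem}

\begin{proof}
Proposition \ref{kernel} gives the statements about $M_s^n$. The sum is direct because its terms are irreducible and pairwise nonisomorphic. By (\ref{tele}) we have $\ch M_p=\ch F_0$, so $M_p=F_0$.

For $f\in M(1)$, formula (\ref{vo}) gives
$$\tQ(f\otimes e^{-n\alpha})=\Res_z\,z^{2n}E^-(z)^{-1/p}f\big(\alpha(-k)+2z^{-k}\big)\otimes e_{-(2n+1)p-1}.$$
Taking $f=1$, we get $\tQ e^{-n\alpha}=0$, hence $M_1\subset V$. Taking $f=\alpha(-2n-1)$, we get
$$\tQ Q^n(f\otimes e^{-n\alpha})=2Q^ne_{-(2n+1)p-1}\neq0$$
by Lemma \ref{nonzero}(i). So $\tQ M(1)$ contains a nonzero singular vector of weight $h((2n+1)p+1)$ for every $n\geq0$. Now (\ref{tele}) with $r=s=1$ yields $\ch V\leq\ch M_1$.
\end{proof}

\begin{remark}
The quotient $F_{s-p}/M_s$ for $s<p$, which is not needed below, is found in the same way. The modules $Q^nK_{2n,p-s}\cong L_{(2n-1)p+s}$, $n\geq1$, lie in $F_{p-s}\cong F_{s-p}'$. They annihilate $M_s$, because none of them is isomorphic to a summand of $M_s$. By (\ref{tele}) their sum is the whole annihilator. Hence $F_{s-p}/M_s\cong\bigoplus_{n\geq1}L_{(2n-1)p+s}$.
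\end{remark}

\section{Irreducibility of the modules $M_s$}

For a subset $A$ of $V$ and a subset $T$ of a $V$-module, write
$$A\cdot T=\operatorname{span}\{a_jw:\ a\in A,\ w\in T,\ j\in\Z\}.$$
We need one general fact (cf.\ \cite[Section 4.5]{LL}): for $A,B\subset V$,
\begin{equation}\label{assoc}
B\cdot(A\cdot T)=(B\cdot A)\cdot T.
\end{equation}
It follows from weak associativity, which says that for large $l$
$$(z_0+z_2)^lY(b,z_0+z_2)Y(a,z_2)w=(z_0+z_2)^lY(Y(b,z_0)a,z_2)w.$$
Indeed, the factor $(z_0+z_2)^l$ can be cancelled from either side, since the left side is truncated from below in $z_2$ and the right side in $z_0$. By (\ref{assoc}), $V\cdot T$ is the submodule generated by $T$. Taking $B=\{\omega\}$, we also see that $A\cdot T$ is a Virasoro submodule whenever $A$ is one.

Write $V^n=M_1^n$, so that $V=\bigoplus_{n\geq0}V^n$.

\begin{lemma}\label{key}
For $1\leq s\leq p$ and $n\geq0$ we have $V^n\cdot e_{s-p}=M_s^n$. In particular, $M_s$ is the $V$-submodule of $F_{s-p}$ generated by $e_{s-p}$.
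\end{lemma}

\begin{proof}
Put $e=e_{s-p}$. Lemma \ref{nonzero}(i) gives $Qe=0$, so by (\ref{leibniz})
$$(Q^Na)_je=Q^N(a_je)\qquad(a\in V_L,\ N\geq0).$$
Let $a\in K_{2n+1,1}\subset M(1)\otimes e^{-n\alpha}$. The case $N=2n+1$ shows that $a_je\in K_{2n+1,s}$. The case $N=n$ then shows that $V^n\cdot e\subset M_s^n$. By (\ref{vo}), the lowest coefficient of $Y(e^{-n\alpha},z)e$ is $e_{s-(2n+1)p}$, so $V^n\cdot e$ contains $Q^ne_{s-(2n+1)p}\neq0$. Thus $V^n\cdot e$ is a nonzero Virasoro submodule of the irreducible module $M_s^n$.
\end{proof}

\begin{theorem}\label{irr}
For every $1\leq s\leq p$, the $\mip$-module $M_s$ is irreducible. In particular, the vertex operator algebra $\mip=M_1$ is simple.
\end{theorem}

\begin{proof}
We start with $M_p=F_0$. It is generated by $e_0$, and by (\ref{dual}) it carries a nondegenerate invariant bilinear form. A proper submodule $W$ does not contain $e_0$, so all its weights exceed $h(0)$. Hence the submodule $W^\perp$ contains $e_0$. Therefore $W^\perp=F_0$ and $W=0$. So $M_p$ is irreducible.

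The summands $M_s^n$ are irreducible and pairwise nonisomorphic, so every Virasoro submodule of $M_s$ is a sum of some of them. In particular, for each $n$ there is a set $I(n)\subset\Z_{\geq0}$ with $V\cdot V^n=\bigoplus_{m\in I(n)}V^m$. By Lemma \ref{key} and (\ref{assoc}),
$$V\cdot M_s^n=V\cdot(V^n\cdot e_{s-p})=(V\cdot V^n)\cdot e_{s-p}=\bigoplus_{m\in I(n)}M_s^m.$$
The set $I(n)$ does not depend on $s$. The case $s=p$ shows that $I(n)=\Z_{\geq0}$. So, for every $s$, each $M_s^n$ generates $M_s$. Since a nonzero submodule of $M_s$ contains some $M_s^n$, the theorem follows.
\end{proof}

\section{Self-dual $\mip$-modules and their graded dimensions}

We recall what we need from \cite{Z}. Zhu's algebra $A(V)=V/O(V)$ is associative, with unit $[\mathbf 1]$ and central element $x=[\omega]$. For homogeneous $a\in V$ and any $v\in V$, the vector
\begin{equation}\label{res}
\Res_z\,z^j(1+z)^{\wt a}\,Y(a,z)v
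\end{equation}
represents $[a][v]$ if $j=-1$, and lies in $O(V)$ if $j\leq-2$. Also $(L(-1)+L(0))v\in O(V)$. The class $[a]$ acts as $a_{\wt a-1}$ on the top component of a $\Z_{\geq0}$-graded module. Taking top components gives a bijection between the isomorphism classes of irreducible $\Z_{\geq0}$-graded $V$-modules and those of irreducible $A(V)$-modules.

Put $u_n=Q^ne^{-n\alpha}\in V^n$, $H=u_1$ and $y=[H]$. The vector $H$ is primary of weight $2p-1$, and we write $H(0)=H_{2p-2}$.

\begin{lemma}\label{zhu}
We have $A(V)=\C[x]+\C[x]y$. In particular, $A(V)$ is commutative.
\end{lemma}

\begin{proof}
By (\ref{res}) with $a=\omega$ and induction on $k$, we have $[L(-k)v]\in\C[x][v]$ for $k\geq1$ and homogeneous $v$. So the image of $V^n$ in $A(V)$ is $\C[x][u_n]$. It remains to show that $u_{n+1}\in O(V)+V^{\leq n}$ for $n\geq1$, where $V^{\leq n}=V^0+\dots+V^n$.

Let $j=-2np-1$, so that $e^{-\alpha}_je^{-n\alpha}=e^{-(n+1)\alpha}$ and $\wt(H_ju_n)=\wt u_{n+1}$. By weight, $H_ju_n\in cu_{n+1}+V^{\leq n}$ for some $c\in\C$, and $H_iu_n\in V^{\leq n}$ for $i>j$. Thus (\ref{res}), with $a=H$ and $v=u_n$, is an element of $O(V)$ which lies in $cu_{n+1}+V^{\leq n}$. Since $Q^3e^{-\alpha}=Q^{2n+1}e^{-n\alpha}=0$, the Leibniz rule gives
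$$Q^{n+1}(H_ju_n)=(n+1)\,(Q^2e^{-\alpha})_j\,Q^{2n}e^{-n\alpha}=\frac1{2n+1}\,Q^{2n+2}e^{-(n+1)\alpha}.$$
The right side is nonzero by Lemma \ref{nonzero}(i), whereas $Q^{n+1}V^{\leq n}=0$. Hence $c\neq0$.
\end{proof}

Next we compute $H(0)e_\mu$, as in \cite{A}. By (\ref{vo}), $H$ is the coefficient of $z^{2p-1}$ in $E^-(z)\mathbf 1$. The weight-preserving mode of $\alpha(-k_1)\cdots\alpha(-k_m)\mathbf 1$ acts on $e_\mu$ as $\prod_i(-1)^{k_i-1}\alpha(0)$. Under this substitution $E^-(z)\mathbf 1$ becomes $(1+z)^{\alpha(0)}$. Therefore
\begin{equation}\label{top}
H(0)e_\mu=b(\mu)e_\mu,\qquad b(\mu)=\binom{\mu+p-1}{2p-1}=\frac1{(2p-1)!}\prod_{|k|<p}(\mu-k).
\end{equation}

\begin{theorem}\label{class}
Up to isomorphism, the irreducible self-dual $\Z_{\geq0}$-graded $\mip$-modules are the $p$ pairwise nonisomorphic modules $M_1,\dots,M_p$. The lowest weight of $M_s$ with respect to $(L(0),H(0))$ is $\big(-\frac{(s-1)(2p-1-s)}{4p},0\big)$, and
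$$\ch M_s=\frac1\eta\sum_{n\geq0}\Big(q^{((2n+1)p-s)^2/4p}-q^{((2n+1)p+s)^2/4p}\Big).$$
In particular, $\ch M_p=1/\eta$.
\end{theorem}

\begin{proof}
By Lemma \ref{zhu}, an irreducible module has a one-dimensional top component, and it is determined by the pair of scalars $(x_0,y_0)$ by which $x$ and $y$ act there. As $H$ is primary of odd weight, the pair for the contragredient module is $(x_0,-y_0)$. By (\ref{top}), the pair for $M_s$ is $(h(s-p),0)$. So the $M_s$ are pairwise nonisomorphic, and the irreducible module $M_s'$ is isomorphic to $M_s$.

Conversely, let $W$ be irreducible and self-dual, so that $y_0=0$. By Lemma \ref{zhu}, $y^2=f(x)+g(x)y$ for some polynomials $f$ and $g$. Apply this relation to $e_\mu$ and to $e_{-\mu}$ and add the resulting scalar identities. Since $h$ is even and $b$ is odd, we get $f(h(\mu))=b(\mu)^2$ for all integers $\mu$, and hence for all complex $\mu$. Now write $x_0=h(\mu)$ with $\mu\in\C$. Then $b(\mu)^2=f(x_0)=0$, so $\mu=\pm(s-p)$ for some $1\leq s\leq p$. Thus $W\cong M_s$.

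The graded dimensions follow from Theorem \ref{vir} and (\ref{char}).
\end{proof}

\section{A self-extension and a hidden logarithmic intertwining operator}\label{log}

The logarithmic constructions of \cite{AM1} can now be recovered quickly, by writing the method of \cite{M} with dual numbers. Let $R=\C[\varepsilon]/(\varepsilon^2)$, and let $\widehat F_\mu=F_\mu\otimes R$ be the $M(1)$-module on which $\alpha(0)$ acts as $\mu+p-1+\varepsilon$. It is an extension of $F_\mu$ by $\varepsilon\widehat F_\mu\cong F_\mu$. The nilpotent part of $L(0)$ on $\widehat F_\mu$ is $h(\mu+\varepsilon)-h(\mu)=\mu\varepsilon/2p$. So $\widehat F_0$ is an ordinary module, while $\widehat F_{p-1}$ is logarithmic.

\begin{proposition}
The $\mip$-module $\widehat F_0$ is a cyclic, self-dual, non-split self-extension of $F_0$. There is a logarithmic intertwining operator $\mathcal Y$ of type $\binom{\widehat F_{p-1}}{\widehat F_0\ \ F_0}$ such that
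$$\mathcal Y(e_0,z)e_0=z^{(p-1)^2/2p}\Big(1+\frac{p-1}{2p}\,\varepsilon\log z\Big)E^-(z)^{(p-1+\varepsilon)/2p}\,e_{p-1}.$$
\end{proposition}

\begin{proof}
On the top component of $\widehat F_0'$, the operator $\alpha(0)$ is the transpose of $p-1-\varepsilon$, which is conjugate to $p-1+\varepsilon$. So $\widehat F_0$ is self-dual. The computation leading to (\ref{top}) gives $H(0)e_0=b'(0)\,\varepsilon e_0$, and $b'(0)\neq0$. Since $H(0)$ vanishes on the top component of $F_0\oplus F_0$, the extension does not split. Since $F_0$ is generated by its top component, $e_0$ generates $\widehat F_0$.

Consider the usual intertwining operator among the Fock modules with $\alpha(0)$-eigenvalues $t$, $p-1$ and $t+p-1$, all identified with $M(1)$. It is $z^{t(p-1)/2p}$ times a series whose coefficients are polynomial in $t$. The actions of $M(1)$ on the three modules are also polynomial in $t$. Coefficient by coefficient, the Jacobi identity and the $L(-1)$-derivative property are therefore polynomial identities in $t$. They remain valid at $t=p-1+\varepsilon$, provided that $z^{a\varepsilon}$ is read as $1+a\varepsilon\log z$. Restricting to $\mip$ gives $\mathcal Y$, and the formula is a case of (\ref{vo}).
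\end{proof}

\section{Conclusion}

The proof of irreducibility used three properties of the family $M_s$. Each member is multiplicity-free over the Virasoro algebra, the summands are matched with those of $\mip$ by Lemma \ref{key}, and one member is visibly self-dual. It is natural to ask whether the same argument shortens the simplicity proofs of \cite{S} and \cite{LS} in higher rank. This would require an analogue of Proposition \ref{kernel}, which we have not attempted.

\begin{thebibliography}{AM2}

\bibitem[A]{A} D. Adamovi\'c, Classification of irreducible modules of certain subalgebras of free boson vertex algebra, \emph{J. Algebra} \textbf{270} (2003), 115--132.

\bibitem[AM1]{AM1} D. Adamovi\'c and A. Milas, Logarithmic intertwining operators and $\mathcal W(2,2p-1)$-algebras, \emph{J. Math. Phys.} \textbf{48} (2007), 073503; arXiv:math/0702081.

\bibitem[AM2]{AM2} D. Adamovi\'c and A. Milas, On the triplet vertex algebra $\mathcal W(p)$, \emph{Adv. Math.} \textbf{217} (2008), 2664--2699.

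\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized Vertex Algebras and Relative Vertex Operators}, Birkh\"auser, 1993.

\bibitem[FF]{FF} B. Feigin and D. Fuchs, Representations of the Virasoro algebra, in \emph{Representation of Lie Groups and Related Topics}, Gordon and Breach, 1990, 465--554.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} \textbf{104} (1993).

\bibitem[IK]{IK} K. Iohara and Y. Koga, \emph{Representation Theory of the Virasoro Algebra}, Springer, 2011.

\bibitem[K]{K} H. G. Kausch, Extended conformal algebras generated by a multiplet of primary fields, \emph{Phys. Lett. B} \textbf{259} (1991), 448--455.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[LS]{LS} Hao Li and S. Sugimoto, A Lie algebraic pattern behind logarithmic CFTs, arXiv:2409.07381.

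\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MY]{MY} R. McRae and J. Yang, Structure of Virasoro tensor categories at central charge $13-6p-6p^{-1}$ for integers $p>1$, arXiv:2011.02170.

\bibitem[M]{M} A. Milas, Logarithmic intertwining operators and vertex operators, \emph{Comm. Math. Phys.} \textbf{277} (2008), 497--529.

\bibitem[S]{S} S. Sugimoto, Simplicity of higher rank triplet $W$-algebras, arXiv:2105.00638.

\bibitem[TK]{TK} A. Tsuchiya and Y. Kanie, Fock space representations of the Virasoro algebra: intertwining operators, \emph{Publ. Res. Inst. Math. Sci.} \textbf{22} (1986), 259--327.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
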